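\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{observation}[definition]{Observation}
\newtheorem{conjecture}[definition]{Conjecture}

\newcommand{\w}{\mathfrak{w}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sttt}{S_{t,t,t}}
\newcommand{\Solve}{\mathsf{Solve}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Maximum Weight Independent Set in Graphs with no Long Claws:\\ a Short Proof of Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gartland, Lokshtanov, Masa\v{r}\'{i}k, Pilipczuk, Pilipczuk, and Rz\k{a}\.{z}ewski [STOC 2024] that \textsc{Maximum Weight Independent Set} has a quasi-polynomial-time algorithm in $H$-free graphs whenever each component of $H$ is a path or a subdivided claw. The running time improves from $n^{\Oh_H(\log^{19} n)}$ to $n^{\Oh_H(\log^3 n)}$.

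Like the original proof, we start from the earlier result that a graph with no long claw has a balanced extended strip decomposition once the neighborhood of a small set $X$ is deleted. The original proof strengthens this result using graph minor theory, and then runs two nested branching processes on families of separators. We need neither step. We branch until the long induced paths starting in $X$ are destroyed, and show by counting that every component still attached to $X$ has lost many vertices or many short paths.
\end{abstract}

\section{Introduction}

In the \textsc{Maximum Weight Independent Set} problem (\textsc{MWIS}) we are given a graph $G$ and weights $\w\colon V(G)\to\mathbb{Z}_{\geq 0}$, and we look for a set of pairwise nonadjacent vertices of the largest total weight. The problem is NP-hard~\cite{Karp}, and a long line of work asks which forbidden induced subgraphs make it tractable.

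A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $P_t$ for the $t$-vertex path. The \emph{subdivided claw} $S_{a,b,c}$ consists of three paths with $a$, $b$, and $c$ edges, glued at a common endpoint. Alekseev~\cite{Alekseev} showed that \textsc{MWIS} stays NP-hard in $H$-free graphs unless each component of $H$ is a path or a subdivided claw. All other cases are expected to be easy.

\begin{conjecture}[see~\cite{Lozin,GLMPPR}]\label{conj:main}
If every component of $H$ is a tree with at most three leaves, then \textsc{MWIS} has a polynomial-time algorithm in $H$-free graphs.
\end{conjecture}

The conjecture has been approached from two sides. On one side there are polynomial-time algorithms for small graphs $H$, such as $S_{1,1,1}$~\cite{Minty,Sbihi}, $S_{1,1,2}$~\cite{LM}, $P_5$~\cite{LVV}, and $P_6$~\cite{GKPP}. There are also such algorithms for every $H$ in the conjecture if the input has bounded degree~\cite{ACDR} or, more generally, excludes a fixed induced biclique~\cite{CR}.

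On the other side one allows quasi-polynomial time. Gartland and Lokshtanov~\cite{GL} solved \textsc{MWIS} in $P_t$-free graphs in time $n^{\Oh_t(\log^3 n)}$, and Pilipczuk, Pilipczuk, and Rz\k{a}\.{z}ewski~\cite{PPR} found a simpler algorithm with running time $n^{\Oh_t(\log^2 n)}$. For $\Sttt$-free graphs, Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT} derived an approximation scheme from the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{CS}, and Majewski et al.~\cite{MMNOPRS} simplified it. Finally, Gartland, Lokshtanov, Masa\v{r}\'{i}k, Pilipczuk, Pilipczuk, and Rz\k{a}\.{z}ewski~\cite{GLMPPR} gave an exact algorithm with running time $n^{\Oh_H(\log^{19} n)}$ for all cases of Conjecture~\ref{conj:main}. Their proof is long. Two results that it uses as black boxes have since been sharpened~\cite{BMNP,GLMN}, which lowers the exponent, but we know of no work that replaces the proof itself.

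We give a short proof of their theorem, with a better bound.

\begin{theorem}\label{thm:main}
Let $H$ be a graph whose every component is a tree with at most three leaves. Then \textsc{MWIS} can be solved in $n$-vertex $H$-free graphs in time $n^{\Oh_H(\log^3 n)}$.
\end{theorem}

A subscript in $\Oh(\cdot)$ lists the parameters on which the hidden constant may depend.

\subsection{Our techniques}

As in~\cite{GLMPPR}, the main case is that of a single subdivided claw.

\begin{theorem}\label{thm:claw}
Let $t\geq 1$ be fixed. The maximum weight of an independent set in an $n$-vertex $\Sttt$-free graph can be computed in time $n^{\Oh_t(\log^3 n)}$.
\end{theorem}

\subsubsection{The structural starting point}

An \emph{extended strip decomposition} covers a graph by vertex sets called \emph{particles}, which interact much like the vertices of a line graph. We cite two results without proof, and both concern this notion. The first is that the optima of the particles can be combined into the optimum of the graph by a matching computation (Lemma~\ref{lem:matching}). The second is the following.

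\begin{theorem}[{\cite[Theorem 3]{BMNP}}, improving {\cite[Theorem 2]{MMNOPRS}}]\label{thm:esd}
Let $t\geq1$ be fixed. Given an $n$-vertex $\Sttt$-free graph $G$, one can find in polynomial time a set $X\subseteq V(G)$ with $|X|\leq 3t+11$ and an extended strip decomposition of $G-N[X]$ whose particles have at most $n/2$ vertices each.
\end{theorem}

Majewski et al.~\cite{MMNOPRS} proved this with $|X|=\Oh_t(\log n)$. The constant bound is due to Bourneuf, Masa\v{r}\'{i}kov\'a, Nadara, and Pilipczuk~\cite{BMNP} (see also~\cite{CCLMS}), and its proof does not use~\cite{GLMPPR}. The improvement saves us only one logarithm: with the older bound, our argument gives $n^{\Oh_H(\log^4 n)}$. So to recover the theorem of~\cite{GLMPPR} we need only two results that are black boxes in~\cite{GLMPPR} as well.

The difficulty is that Theorem~\ref{thm:esd} says nothing about $N[X]$, which may be large. To overcome it, the authors of~\cite{GLMPPR} first prove a stronger structure theorem: either the whole graph has a balanced extended strip decomposition, or a few neighborhoods form a balanced separator. This takes tangles, the grid minor theorem, and a further application of the three-in-a-tree theorem. They then use one branching process to ``boost'' separators and another to collect the boosted ones, and prove a packing bound for each. We work with Theorem~\ref{thm:esd} directly.

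\subsubsection{Branching}

A \emph{leg} of a vertex $x$ is an induced path with $t$ edges that starts at $x$, with $x$ itself removed. In an $\Sttt$-free graph no three legs of $x$ are pairwise anticomplete. Hence some vertex has a neighborhood that meets a constant fraction of the legs of vertices of $X$. By branching on such vertices we reach $n^{\Oh_t(\log n)}$ induced subgraphs of $G$ in which none of these legs survives.

Let $D$ be a component of one of these subgraphs. If $D$ avoids $N[X]$, then it inherits the decomposition of $G-N[X]$, and we recurse on the particles. Suppose that $D$ meets $N[x]$ for some $x\in X$. Then all induced paths from $x$ into $D$ are short. This is enough to imitate the argument for $P_t$-free graphs: any two vertices of $D$ are joined by a short path in $G$, and at most $t$ neighborhoods cut $D$ into small pieces. If $D$ is large, then many short paths of $G$ either meet one of these neighborhoods or leave $D$. In the first case $G$ had a good vertex to branch on from the start. In the second case, passing from $G$ to $D$ is itself progress. A single potential measures progress in all cases.

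\paragraph{Origin of the ideas.}
Our potential is a variant of the path-counting potential of~\cite{PPR}. The branching step (Lemma~\ref{lem:branch}) is essentially the container lemma of Nikabadi and Rz\k{a}\.{z}ewski~\cite{NR}, and we follow the proof given by Galby, Lima, Munaro, and Nikabadi~\cite{GLMN}, who use it as we do to handle disconnected forbidden graphs. The scheme of cleaning the graph around a set, and then treating components according to whether they meet that set, also appears in~\cite{NR}. The bound on the number of anticomplete legs is used by Chudnovsky and Rz\k{a}\.{z}ewski~\cite{CR}. From~\cite{GLMPPR} we take the idea of remembering $X$ and the decomposition of $G-N[X]$ while branching, so that a vertex of $X$ can be the center of a claw even after it has been deleted. What is new is Lemma~\ref{lem:progress}, together with the observation that it makes Theorem~\ref{thm:esd} sufficient.

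\section{Preliminaries}

\paragraph{Basic notation.}
Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and $\log$ is the binary logarithm. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices with a neighbor in $X$, and $N[v]\coloneqq N[\{v\}]$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. We identify paths and components with their vertex sets.

Induced subgraphs inherit weights, and $\alpha(G)$ is the maximum weight of an independent set in $G$. For every $v\in V(G)$ we have
\begin{equation}\label{eq:branch}
\alpha(G)=\max\bigl\{\alpha(G-v),\ \w(v)+\alpha(G-N[v])\bigr\}.
\end{equation}
Running times omit a factor polynomial in the bit length of the weights.

\paragraph{Balanced separators.}
We need the Gy\'arf\'as path argument~\cite{Gyarfas,BLMPTL} with a prescribed first vertex. We include the standard proof.

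\begin{lemma}\label{lem:gyarfas}
Let $x$ be a vertex of a connected graph $G$. There is an induced path $Q$ starting at $x$ such that every component of $G-N[Q]$ has at most $|G|/2$ vertices.
\end{lemma}
\begin{proof}
Call a set \emph{large} if it has more than $|G|/2$ vertices. We grow an induced path $q_1\ldots q_i$ with $q_1=x$. The invariant is that $G-N[\{q_1,\ldots,q_{i-1}\}]$ has a large component $C$ that meets $N[q_i]$. For $i=1$ this holds with $C=V(G)$.

If $G-N[\{q_1,\ldots,q_i\}]$ has no large component, we are done. Otherwise let $C'$ be one. Two large sets intersect, so $C'\subseteq C$. Moreover $C'\neq C$, as $C$ meets $N[q_i]$. Since $C$ is connected, some vertex $q_{i+1}\in C\setminus C'$ has a neighbor in $C'$. This vertex belongs to $N[\{q_1,\ldots,q_i\}]$ but not to $N[\{q_1,\ldots,q_{i-1}\}]$. It differs from $q_i$, which has no neighbor in $C'$. Thus $q_1\ldots q_{i+1}$ is a longer induced path satisfying the invariant. As $G$ is finite, the process stops.
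\end{proof}

\paragraph{Extended strip decompositions.}
We give the definition only to make the cited statements precise. An \emph{extended strip decomposition} of $G$ is a pair $(K,\eta)$, where $K$ is a graph and $\eta$ partitions $V(G)$ into possibly empty sets $\eta(a)$, $\eta(ab)$, and $\eta(abc)$, indexed by the vertices, edges, and triangles of $K$. Each $\eta(ab)$ has two distinguished subsets $\eta(ab,a)$ and $\eta(ab,b)$. For distinct edges $ab,ac$ of $K$, every vertex of $\eta(ab,a)$ is adjacent to every vertex of $\eta(ac,a)$. Any other edge of $G$ between different parts joins $\eta(a)$ to $\eta(ab,a)$ for some edge $ab$, or joins $\eta(abc)$ to $\eta(ab,a)\cap\eta(ab,b)$ for some triangle $abc$.

\paragraph{Particles.}
The \emph{particles} of $(K,\eta)$ are all sets $\eta(a)$, all sets $\eta(abc)$, and, for every edge $ab$ and both orders of its endpoints, the sets
\begin{gather*}
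\eta(ab)\setminus\bigl(\eta(ab,a)\cup\eta(ab,b)\bigr),\qquad
\eta(a)\cup\bigl(\eta(ab)\setminus\eta(ab,b)\bigr),\\
\eta(a)\cup\eta(b)\cup\eta(ab)\cup\bigcup_{c\,:\,abc\text{ is a triangle}}\eta(abc).
\end{gather*}
Intersecting all sets of $\eta$ with a set $D\subseteq V(G)$ gives an extended strip decomposition of $G[D]$, the \emph{restriction} to $D$. Its particles are the sets $A\cap D$, where $A$ is a particle of $(K,\eta)$.

\begin{lemma}[{\cite[Section 3.3]{CPPT}}; see also~\cite{ACDR}]\label{lem:matching}
Given a weighted graph $G$, an extended strip decomposition $(K,\eta)$ of $G$, and the value $\alpha(G[A])$ for every particle $A$, one can compute $\alpha(G)$ in time polynomial in $|G|+|K|$.
\end{lemma}

\section{Progress Lemma}

Fix an integer $t\geq 1$ and put $\varepsilon\coloneqq \frac{1}{16(t+1)^2}$. In this section $G$ is an arbitrary graph, and weights play no role.

\begin{definition}[leg]
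A \emph{leg} of a vertex $x$ in $G$ is a set $\{v_1,\ldots,v_t\}$ such that $xv_1\ldots v_t$ is an induced path in $G$.
\end{definition}

\begin{definition}[potential, light subgraph]
A path, not necessarily induced, is \emph{short} if it has at most $2t$ vertices. Let $p_G(u,v)$ be the number of short paths from $u$ to $v$ in $G$; in particular $p_G(u,u)=1$. The \emph{potential} of $G$ is
\[
\mu(G)\coloneqq\sum_{(u,v)\in V(G)^2}\log\bigl(2+p_G(u,v)\bigr).
\]
An induced subgraph $G'$ of $G$ is \emph{light in $G$} if $\mu(G')\leq\mu(G)-\varepsilon|G|^2$.
\end{definition}

The following lemma is the heart of the proof. Note that $x$ need not belong to $D$.

\begin{lemma}[Progress lemma]\label{lem:progress}
Let $x\in V(G)$ and $D\subseteq V(G)$. Suppose that $G[D]$ is connected, $D$ meets $N[x]$, and $D$ contains no leg of $x$. Then $G[D]$ is light in $G$, or $G-N[q]$ is light in $G$ for some $q\in V(G)$.
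\end{lemma}

We compare potentials term by term. Let $G'$ be an induced subgraph of $G$. The \emph{loss in $G'$} of a pair $(u,v)\in V(G)^2$ is its term in $\mu(G)$ minus its term in $\mu(G')$, where the latter is $0$ if $u$ or $v$ is not in $G'$. Losses are nonnegative, and they add up to $\mu(G)-\mu(G')$. A pair with a vertex outside $G'$ has loss at least $1$, so $\mu(G)-\mu(G')\geq|G|^2-|G'|^2$. This gives the following.

\begin{observation}\label{obs:small}
Every induced subgraph $G'$ of $G$ satisfies $\mu(G')\leq\mu(G)$. If $|G'|\leq\frac34|G|$, then $G'$ is light in $G$.
\end{observation}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Let $n\coloneqq|G|$. By Observation~\ref{obs:small} we may assume that $|D|>3n/4$.

The graph $G[D\cup\{x\}]$ is connected. Each of its induced paths starting at $x$ has at most $t$ vertices, as otherwise the $t$ vertices following $x$ would form a leg contained in $D$. We use this twice. First, shortest paths are induced, so every vertex of $D$ is within distance $t-1$ of $x$. Hence
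\begin{equation}\label{eq:close}
p_G(u,v)\geq 1\qquad\text{for all }u,v\in D.
\end{equation}
Second, Lemma~\ref{lem:gyarfas} applied to $G[D\cup\{x\}]$ gives a path $Q=q_1\ldots q_r$, with $q_1=x$ and $r\leq t$, such that every component of $R\coloneqq G[D\setminus N[Q]]$ has at most $n/2$ vertices. Put
\[
G_0\coloneqq G[D]\qquad\text{and}\qquad G_i\coloneqq G-N[q_i]\quad\text{for }i=1,\ldots,r.
\]
The intersection of these graphs is $R$. We show that one of them is light.

Call a pair $(u,v)\in D^2$ \emph{separated} if no component of $R$ contains both $u$ and $v$. For each $u\in D$ there are at least $|D|-n/2>n/4$ such vertices $v$. So there are more than $3n^2/16$ separated pairs.

Consider a separated pair $(u,v)$ and let $p\coloneqq p_G(u,v)$. None of the $p$ short paths from $u$ to $v$ is contained in $R$, so each is missing from at least one of $G_0,\ldots,G_r$. Thus some $G_i$ misses at least $p/(t+1)$ of them. We claim that the loss of $(u,v)$ in this $G_i$ is at least $\frac1{3(t+1)}$. This is clear if $u$ or $v$ is not in $G_i$. Otherwise, since $p\geq(2+p)/3$ by~\eqref{eq:close}, we have
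\[
2+p_{G_i}(u,v)\leq 2+p-\frac{p}{t+1}\leq(2+p)\Bigl(1-\frac1{3(t+1)}\Bigr),
\]
and the claim follows because $\log(1-z)\leq-z$ for $0\leq z<1$.

All losses are nonnegative, so summing over the separated pairs yields
\[
\sum_{i=0}^{r}\bigl(\mu(G)-\mu(G_i)\bigr)\geq\frac{3n^2}{16}\cdot\frac1{3(t+1)}=(t+1)\,\varepsilon n^2 .
\]
The sum has at most $t+1$ terms, so one of them is at least $\varepsilon n^2$.
\end{proof}

\section{Algorithm}

\subsection{A Preliminary Lemma}

A family of small sets can be destroyed by branching, provided that few of its members are pairwise anticomplete. The argument is that of~\cite{GLMN} (see also~\cite[Lemma 4.1]{NR}), written for an arbitrary family.

\begin{lemma}\label{lem:branch}
Let $G$ be a weighted graph on $n\geq2$ vertices and let $k,s\geq1$. Let $\F$ be a given family of $s$-element subsets of $V(G)$, no $k$ of which are pairwise anticomplete. In time $n^{\Oh(ks^2\log n)}$ one can compute a list $\mathcal{L}$ of pairs $(U,a)$, where $U\subseteq V(G)$ contains no member of $\F$ and $a$ is an integer, such that
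\[
\alpha(G)=\max_{(U,a)\in\mathcal{L}}\bigl(a+\alpha(G[U])\bigr).
\]
\end{lemma}
\begin{proof}
Let $\F_U$ denote the family of members of $\F$ contained in $U$. Start with the single pair $(V(G),0)$, and repeat the following while the list has a pair $(U,a)$ with $\F_U\neq\emptyset$.

Greedily choose a maximal collection of pairwise anticomplete members of $\F_U$, and let $Y\subseteq U$ be its union. Then $|Y|<ks$, and by maximality $N[Y]$ meets every member of $\F_U$. So there is $v\in Y$ such that $N[v]$ meets at least $|\F_U|/(ks)$ members of $\F_U$. Replace $(U,a)$ by
\[
(U\setminus\{v\},\,a)\qquad\text{and}\qquad(U\setminus N[v],\,a+\w(v)).
\]
By~\eqref{eq:branch} applied to $G[U]$, this preserves the formula for $\alpha(G)$.

The replacements form a binary tree of depth at most $n$. Passing to the second child multiplies $|\F_U|$ by at most $1-1/(ks)$, and $|\F|\leq n^s$. Hence a root-to-leaf path does so at most $d\coloneqq\lfloor ks^2\ln n\rfloor+1$ times. A leaf is determined by the depths at which this happens, so there are at most $(n+1)^d$ leaves. Each replacement takes time $n^{\Oh(s)}$.
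\end{proof}

\subsection{Presentation of the Algorithm}

The procedure $\Solve(G)$ takes a weighted $\Sttt$-free graph $G$ and returns $\alpha(G)$. It has no other arguments. Legs and neighborhoods below are always taken in the graph $G$ of the current call.

\begin{description}
\item[Base case.] If $|G|\leq1$, return the total weight of $G$.

\item[Case 1.] Otherwise, if $G-N[v]$ is light in $G$ for some $v\in V(G)$, return
\[
\max\bigl\{\Solve(G-v),\ \w(v)+\Solve(G-N[v])\bigr\}.
\]

\item[Case 2.] Otherwise, use Theorem~\ref{thm:esd} to obtain a set $X$ and a decomposition $(K,\eta)$ of $G-N[X]$. Apply Lemma~\ref{lem:branch}, with $s=t$ and $k=2|X|+1$, to the family of all legs of vertices of $X$. For every pair $(U,a)$ in the resulting list $\mathcal{L}$ and every component $D$ of $G[U]$, compute $\alpha(G[D])$ as follows.
\begin{itemize}
\item[(a)] If $D\cap N[X]=\emptyset$, call $\Solve(G[A\cap D])$ for every particle $A$ of $(K,\eta)$. Then apply Lemma~\ref{lem:matching} to the restriction of $(K,\eta)$ to $D$.
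\item[(b)] If $D\cap N[X]\neq\emptyset$, call $\Solve(G[D])$.
\end{itemize}
Return the maximum over $(U,a)\in\mathcal{L}$ of $a+\sum_D\alpha(G[D])$, where $D$ ranges over the components of $G[U]$.
\end{description}

Lemma~\ref{lem:branch} does apply in Case~2. Indeed, among $2|X|+1$ pairwise anticomplete members of the family, three would be legs of the same vertex $x\in X$, and together with $x$ they would induce $\Sttt$.

The test in Case~1 can be done exactly in polynomial time. Short paths can be enumerated, and $M(G)\coloneqq2^{\mu(G)}=\prod_{(u,v)}(2+p_G(u,v))$ is an integer with polynomially many bits. A subgraph $G'$ is light if and only if $2^{|G|^2}M(G')^{1/\varepsilon}\leq M(G)^{1/\varepsilon}$, and $1/\varepsilon$ is a fixed integer.

\subsection{Correctness and Runtime Analysis}

\begin{lemma}\label{lem:correct}
Every recursive call made directly by $\Solve(G)$, except possibly the call on $G-v$ in Case~1, is on a subgraph that is light in $G$. Moreover, $\Solve(G)$ terminates and returns $\alpha(G)$.
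\end{lemma}
\begin{proof}
In Case~1, the graph $G-N[v]$ is light by the choice of $v$. In Case~2(a) we have $|A\cap D|\leq|G|/2$, so Observation~\ref{obs:small} applies. In Case~2(b), the graph $G[D]$ is connected, $D$ meets $N[x]$ for some $x\in X$, and $D\subseteq U$ contains no leg of $x$. As Case~1 did not apply, no graph $G-N[q]$ is light in $G$. So $G[D]$ is light by Lemma~\ref{lem:progress}.

In particular, all recursive calls are on proper induced subgraphs of $G$, and these are $\Sttt$-free. Termination and correctness now follow by induction on $|G|$. In Case~1 we use~\eqref{eq:branch}. In Case~2 we use Lemmas~\ref{lem:matching} and~\ref{lem:branch} and the fact that $\alpha$ is additive over components.
\end{proof}

Consider the recursion tree of $\Solve$ on an input with $n\geq2$ vertices. Call an edge of this tree \emph{light} if the graph of the child is light in the graph of the parent.

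\begin{lemma}\label{lem:depth}
Every path from the root of the recursion tree has $\Oh_t(\log^2n)$ light edges.
\end{lemma}
\begin{proof}
Let $G$ be the graph of any call. A short path has at most $2t-2$ internal vertices, so
\[
2+p_G(u,v)\leq2+\sum_{j=0}^{2t-2}n^j\leq n^{2t},\qquad\text{and hence}\qquad\mu(G)\leq2t|G|^2\log n .
\]
Put $\delta\coloneqq\varepsilon/(2t\log n)$. If $G'$ is light in $G$, then $\mu(G')\leq\mu(G)-\varepsilon|G|^2\leq(1-\delta)\mu(G)$. Along the other edges the potential does not increase, by Observation~\ref{obs:small}. The potential is at most $2tn^2\log n$ at the root, and at least $1$ at every node that has a child. So a path from the root has at most $1+\delta^{-1}\ln(2tn^2\log n)=\Oh_t(\log^2n)$ light edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
By Lemma~\ref{lem:correct} it remains to bound the running time of $\Solve$. Let $\kappa\geq1$ be an upper bound on $|X|$ in all calls. By Lemma~\ref{lem:branch}, there is a bound $B=n^{\Oh_t(\kappa\log n)}$ on the time spent in one call, not counting its recursive calls. Here we use that $K$ has polynomial size, as it is computed in polynomial time. In particular, every node of the recursion tree has at most $B$ children.

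The tree has depth at most $n$, and by Lemma~\ref{lem:correct} every node has at most one child joined to it by an edge that is not light. A node is therefore determined by its depth, the positions of the light edges on the path to it from the root, and the child chosen at each of these positions. By Lemma~\ref{lem:depth}, there are at most $(n+1)(nB+1)^{\Oh_t(\log^2n)}$ nodes. The total time is thus $n^{\Oh_t(\kappa\log^3n)}$, and Theorem~\ref{thm:esd} allows $\kappa=3t+11$.
\end{proof}

With the bound $\kappa=\Oh_t(\log n)$ of~\cite{MMNOPRS}, the same proof gives $n^{\Oh_t(\log^4n)}$. To pass to general $H$ we use Lemma~\ref{lem:branch} once more, as in~\cite{GLMN}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t\coloneqq|H|$. Each component of $H$ is an induced subgraph of $\Sttt$, so $H$ is an induced subgraph of the disjoint union of $t$ copies of $\Sttt$. Given an $n$-vertex $H$-free graph $G$, let $\F$ be the family of all vertex sets that induce $\Sttt$ in $G$. No $t$ of them are pairwise anticomplete. Lemma~\ref{lem:branch}, with $k=t$ and $s=3t+1$, reduces the computation of $\alpha(G)$ to $n^{\Oh_t(\log n)}$ instances $G[U]$, all of them $\Sttt$-free. By Theorem~\ref{thm:claw} we obtain $\alpha(G)$ in time $n^{\Oh_t(\log^3n)}$.

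To find an optimal set, pick any vertex $v$ and compute both terms in~\eqref{eq:branch}. If the first attains the maximum, continue in $G-v$. Otherwise take $v$ and continue in $G-N[v]$. This needs at most $2n$ evaluations of $\alpha$ on induced subgraphs of $G$.
\end{proof}

\section{Conclusion}

Our proof uses $\Sttt$-freeness in two places: to invoke Theorem~\ref{thm:esd}, and to exclude three pairwise anticomplete legs of one vertex. It avoids the stronger structure theorem of~\cite{GLMPPR} and gives no new proof of it. That theorem is of independent interest, and a short proof of it would be welcome.

Two of the three logarithms in our exponent come from Lemma~\ref{lem:depth}, and they are already present in the algorithm of~\cite{PPR} for $P_t$-free graphs. The third is the cost of destroying the legs anew each time $X$ changes, and one may hope to remove it while keeping the argument short. Conjecture~\ref{conj:main} seems to require a different idea, already when $H$ is a path.

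\end{document}
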